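\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prior}{Theorem}
\renewcommand{\theprior}{\Alph{prior}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sph}{\mathbb S_\lambda}
\newcommand{\one}{\mathbf 1}

\title[A short proof of $\ell^p$-improving for spheres]
{A short proof of the $\ell^p$-improving inequality for discrete spherical averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_\lambda$ be the average over the points of $\Z^d$ at distance $\lambda$,
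where $d\geq4$, $\lambda^2\in\N$, and $4\nmid\lambda^2$ if $d=4$.
Kesler and Lacey showed that
\[
\|A_\lambda\|_{\ell^p\to\ell^{p'}}\leq C_{d,p,\omega(\lambda^2)}\,\lambda^{d(1-\frac2p)},
\qquad \tfrac{d+1}{d-1}<p\leq2,
\]
where $\omega$ counts distinct prime factors. We give a short, direct proof.
The sphere is written exactly as a superposition of Gaussians multiplied by
Ramanujan sums. The Riesz--Thorin theorem is applied to each of these, and the
bounds add up to an Euler product. The approximation formula of
Magyar--Stein--Wainger and Magyar, on which the earlier proofs rest, is not needed.
\end{abstract}

\maketitle

\section{Introduction}

An average over a curved hypersurface in $\R^d$ raises the integrability of a
function. Discrete harmonic analysis asks for inequalities of the same kind on
the integer lattice, with the correct dependence on scale. They are now known
for the squares \cite{HLY}, the primes \cite{HKLY} and the paraboloid
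\cite{DDL}, among other sets. This note is about the sphere, and its purpose is
to simplify the proof of a known theorem.

The continuous model is due to Littman and Strichartz.

\begin{prior}[\cite{Li,St}]
For $d\geq2$, convolution with surface measure on the unit sphere maps
$L^{\frac{d+1}d}(\R^d)$ boundedly into $L^{d+1}(\R^d)$.
\end{prior}

For $\lambda>0$ with $\lambda^2\in\N$, put $\Sph=\{x\in\Z^d:|x|=\lambda\}$ and
\[
A_\lambda f(x)=\frac1{|\Sph|}\sum_{y\in\Sph}f(x-y).
\]
The maximal function of these averages was first considered by Magyar
\cite{M97}, and its range of boundedness was found by Magyar, Stein and Wainger.

\begin{prior}[\cite{MSW}]
For $d\geq5$ and $p>\frac d{d-2}$, the operator
$f\mapsto\sup_\lambda|A_\lambda f|$ is bounded on $\ell^p(\Z^d)$.
\end{prior}

For a single radius one can go below the index $\frac d{d-2}$, and one can
include dimension four. Let $\Lambda_d$ consist of all $\lambda>0$ with
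$\lambda^2\in\N$, subject to $4\nmid\lambda^2$ when $d=4$. Write $\omega(n)$ for
the number of primes dividing $n$.

\begin{theorem}[Kesler and Lacey \cite{KL}]\label{t:main}
Let $d\geq4$ and $\frac{d+1}{d-1}<p\leq2$. Then
\begin{equation}\label{e:main}
\|A_\lambda\|_{p\to p'}\leq C_{d,p,\omega(\lambda^2)}\,\lambda^{d(1-\frac2p)},
\qquad\lambda\in\Lambda_d.
\end{equation}
The inequality is false for $1\leq p<\frac{d+2}d$, and in particular for
$p<\frac{d+1}d$.
\end{theorem}

Hughes \cite{Hu} independently obtained \eqref{e:main} with $\lambda^\epsilon$
in place of the dependence on $\omega(\lambda^2)$, taking $\lambda^2$ odd when
$d=4$. Recently Han and Yang \cite{HY} reached the full range
$\frac{d+2}d\leq p\leq2$, again with a loss of $\lambda^\epsilon$. Their result
and Theorem~\ref{t:main} do not contain one another.

The theorem has a local form in which no power of $\lambda$ appears. For a cube
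$Q$, let $\langle f\rangle_{Q,p}=|Q|^{-1/p}\|f\one_Q\|_p$.

\begin{corollary}[\cite{KL}]\label{c:local}
Let $d\geq4$, and let $(1/p_1,1/p_2)$ be an interior point of the triangle
spanned by $(1,0)$, $(0,1)$ and $(\frac{d-1}{d+1},\frac{d-1}{d+1})$. If
$\lambda\in\Lambda_d$ and $f_1,f_2$ are supported in a cube $Q$ of side
comparable to $\lambda$, then
\[
|\langle A_\lambda f_1,f_2\rangle|\leq C_{d,p_1,p_2,\omega(\lambda^2)}\,
\langle f_1\rangle_{Q,p_1}\langle f_2\rangle_{Q,p_2}|Q|.
\]
\end{corollary}

The arguments of \cite{KL,Hu,HY} all start from an approximation formula
\cite{MSW,M07}. It expresses the multiplier of $A_\lambda$ through the Fourier
transform of the continuous sphere, up to an error that Magyar \cite{M07}
controls by Kloosterman's form of the circle method \cite{Kl}. In \cite{KL} the
main term is then cut at a threshold, both in modulus and in frequency, and the
threshold is optimized to give a restricted weak type inequality.

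We dispense with these steps. In \S\ref{s:decomposition} we write $\one_{\Sph}$
as a superposition of explicit kernels, with no error term. Each kernel has a
trivial $\ell^1\to\ell^\infty$ bound, and an $\ell^2$ bound given by Poisson
summation. In \S\ref{s:proof} we interpolate \emph{before} adding the kernels
up. The resulting sum converges absolutely and gives the strong type inequality
at once. The necessary condition and the corollary are in
\S\ref{s:complements}. Apart from textbook facts, we quote only the Weil and
Sali\'e bounds for a prime modulus, which the earlier proofs also use.

The ingredients have clear precedents. Gaussian weights and their Poisson
summation are used for this operator in \cite{MSW,M07}. Our decomposition is a
Gaussian variant of the delta method of Duke, Friedlander and Iwaniec
\cite{DFI} and Heath-Brown \cite{HB}, read as a smooth partition of the circle
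as in Marmon and Vishe \cite[Proposition 1.2]{MV}. We derive it from the
classical inversion formula for theta functions. Interpolating at a fixed value
of a parameter and then integrating is familiar from dispersive estimates for
the Schr\"odinger equation. What we add is the observation that, arranged in
this order, these ideas prove the whole theorem.

\section{Decomposition}\label{s:decomposition}

Fix $d\geq4$ and $n=\lambda^2\in\N$. Implied constants depend at most on $d$
and $p$. We write $e(t)=e^{2\pi it}$, $e_q(t)=e(t/q)$ and $\Z_q=\Z/q\Z$, and
\[
c_q(m)=\sum_{a\in\Z_q^\times}e_q(am)
\]
is the Ramanujan sum, with $c_1=1$. For $k\in\ell^1(\Z^d)$, let
$\widehat k(\xi)=\sum_xk(x)e(-x\cdot\xi)$, and let $\|k\|_{p\to p'}$ be the
norm of convolution with $k$ from $\ell^p$ to $\ell^{p'}$. The Plancherel and
Riesz--Thorin theorems give
\begin{equation}\label{e:RT}
\|k\|_{p\to p'}\leq\|k\|_\infty^{1-\theta}\,\|\widehat k\|_\infty^{\theta},
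\qquad\theta=\tfrac2{p'},\quad1\leq p\leq2.
\end{equation}
We also need the classical lower bound
\begin{equation}\label{e:count}
|\Sph|\gtrsim\lambda^{d-2},\qquad\lambda\in\Lambda_d.
\end{equation}
For $d=4$, Jacobi's formula \cite[Chapter XX]{HW} gives
$|\Sph|=8\sum_{j\mid n}j\geq8n$ when $4\nmid n$. For $d\geq5$, apply this to
$n-|y|^2$ for each of the $\gtrsim\lambda^{d-4}$ points $y\in\Z^{d-4}$ with
$|y|^2\leq n/2$ and $n-|y|^2$ odd.

The next lemma takes the place of the Farey dissection.

\begin{lemma}\label{l:partition}
There is a continuous function $W:(0,\infty)\to\R$ with
$|W(s)|\lesssim e^{-s^2}$ such that, for every lattice $L\subset\R^2$ of
covolume one,
\[
\sum_{v\in L\ \mathrm{primitive}}W(|v|)=1.
\]
\end{lemma}

\begin{proof}
The dual of $L$ is $L$ rotated by a right angle, so Poisson summation gives
\[
\sum_{v\in L}e^{-\pi u|v|^2}=\frac1u\sum_{v\in L}e^{-\pi|v|^2/u},\qquad u>0.
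\]
Differentiating at $u=1$, we find that $\sum_{v\in L}F(|v|)=0$, where
\[
F(s)=(2\pi s^2-1)e^{-\pi s^2}=-\bigl(se^{-\pi s^2}\bigr)'.
\]
Since $F(0)=-1$, the nonzero vectors contribute $1$. Each of them is a positive
integer multiple of exactly one primitive vector. So the identity holds with
$W(s)=\sum_{j\geq1}F(js)$.

For $s\geq1$ the bound on $W$ follows from $|F(s)|\lesssim e^{-s^2}$. For
$s<1$, use $\int_0^\infty F=0$ to write
\[
|W(s)|=\Bigl|\sum_{j\geq1}\Bigl(F(js)-\frac1s\int_{(j-1)s}^{js}F\Bigr)\Bigr|
\leq\int_0^\infty|F'|\lesssim1.\qedhere
\]
\end{proof}

For $q\in\N$ and $\beta\in\R$, define a kernel on $\Z^d$ by
\[
k_{q,\beta}(x)=c_q(|x|^2-n)\,e^{-2\pi z(|x|^2-n)},
\qquad z=z(\beta)=\lambda^{-2}-i\beta.
\]

\begin{proposition}\label{p:decomposition}
With absolute convergence in $\ell^1(\Z^d)$,
\begin{equation}\label{e:decomposition}
\bigl(\tfrac12-W(\lambda)\bigr)\one_{\Sph}
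=\sum_{q=1}^\infty\int_\R W(\lambda q|z|)\,k_{q,\beta}\,d\beta.
\end{equation}
\end{proposition}

\begin{proof}
For $t\in\R$, apply Lemma~\ref{l:partition} to the lattice of vectors
$(q/\lambda,\lambda(qt-a))$, with $(q,a)\in\Z^2$. The two primitive vectors
with $q=0$ have length $\lambda$. The others come in pairs $\pm v$, and the one
with $q\geq1$ has length $\lambda q|z(t-a/q)|$. Hence
\[
\tfrac12-W(\lambda)=\sum_{q=1}^\infty\
\sum_{\substack{a\in\Z\\ \gcd(a,q)=1}}W\bigl(\lambda q|z(t-a/q)|\bigr).
\]
Multiply by $e(mt)$, where $m\in\Z$, and integrate over $0\leq t<1$. As $a$ runs
through a residue class modulo $q$, the variable $\beta=t-a/q$ covers $\R$ once.
Thus
\[
\bigl(\tfrac12-W(\lambda)\bigr)\one_{m=0}
=\sum_{q=1}^\infty c_q(m)\int_\R W(\lambda q|z|)\,e(m\beta)\,d\beta.
\]
Now multiply by $e^{-2\pi m/n}$, which does not change the left side, and put
$m=|x|^2-n$. The interchanges and the convergence in $\ell^1$ are justified by
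\[
|W(\lambda q|z|)|\lesssim e^{-q^2/n-n\beta^2},\qquad
|k_{q,\beta}(x)|\lesssim q\,e^{-2\pi|x|^2/n}.\qedhere
\]
\end{proof}

All the arithmetic is carried by the Fourier coefficients of the periodic factor
in $k_{q,\beta}$. Set
\[
K(q,\ell)=q^{-d}\sum_{x\in\Z_q^d}c_q(|x|^2-n)\,e_q(-\ell\cdot x),
\qquad\kappa(q)=\max_{\ell\in\Z^d}|K(q,\ell)|.
\]

\begin{lemma}\label{l:endpoints}
With $s=\lambda q|z|$, we have
\[
\|k_{q,\beta}\|_\infty\lesssim q,\qquad
\|\widehat{k_{q,\beta}}\|_\infty\lesssim\kappa(q)\,|z|^{-d/2}(1+s)^d.
\]
\end{lemma}

\begin{proof}
The first bound is clear. For the second, expand
$c_q(|x|^2-n)=\sum_{\ell\in\Z_q^d}K(q,\ell)e_q(\ell\cdot x)$ and apply Poisson
summation to the Gaussian. This gives
\[
\widehat{k_{q,\beta}}(\xi)=e^{2\pi zn}(2z)^{-d/2}
\sum_{\ell\in\Z^d}K(q,\ell)\exp\Bigl(-\frac{\pi|\xi-\ell/q|^2}{2z}\Bigr).
\]
Here $|e^{2\pi zn}|=e^{2\pi}$ and $\operatorname{Re}(1/z)=q^2/s^2$. The sum over
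$\ell$ is therefore at most
\[
\kappa(q)\prod_{j=1}^d\sum_{\ell_j\in\Z}
\exp\Bigl(-\frac{\pi(q\xi_j-\ell_j)^2}{2s^2}\Bigr)
\leq\kappa(q)(1+\sqrt2\,s)^d,
\]
because the sum of a Gaussian over $\Z$ is at most its maximum plus its integral.
\end{proof}

To estimate $\kappa$ we use the following classical bound, in which $\bar a$ is
the inverse of $a$ modulo $r$. See also \cite[Chapters 11 and 12]{IK}.

\begin{prior}[Weil \cite{We}, Sali\'e \cite{Sa}]\label{t:Weil}
Let $r$ be an odd prime, and let $\psi$ be either the trivial character or the
Legendre symbol modulo $r$. For integers $u,v$ with $r\nmid u$,
\[
\Bigl|\sum_{a\in\Z_r^\times}\psi(a)\,e_r(ua+v\bar a)\Bigr|\leq2\sqrt r.
\]
\end{prior}

\begin{lemma}\label{l:kappa}
The function $\kappa$ is multiplicative, and
\begin{align}
\kappa(q)&\leq2^{d/2}q^{1-d/2}&&\text{for all }q\in\N,\label{e:Gauss}\\
\kappa(r)&\leq2r^{(1-d)/2}&&\text{for all primes }r\nmid2n.\label{e:Weil}
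\end{align}
\end{lemma}

\begin{proof}
If $q_1$ and $q_2$ are coprime, then $c_{q_1q_2}=c_{q_1}c_{q_2}$. So
$c_{q_1q_2}(|x|^2-n)$ is a tensor product on
$\Z_{q_1q_2}^d\cong\Z_{q_1}^d\times\Z_{q_2}^d$. Its Fourier coefficients are the
products of those of the two factors, and $\kappa$ is multiplicative.

Opening the Ramanujan sum gives
\[
K(q,\ell)=\sum_{a\in\Z_q^\times}e_q(-an)\prod_{j=1}^dG(a,\ell_j),
\qquad G(a,b)=\frac1q\sum_{x\in\Z_q}e_q(ax^2-bx).
\]
For $a\in\Z_q^\times$, expanding the square shows that
\[
|G(a,b)|^2\leq\frac1{q^2}\sum_{h\in\Z_q}\Bigl|\sum_{x\in\Z_q}e_q(2ahx)\Bigr|
=\frac{\gcd(2,q)}q,
\]
which proves \eqref{e:Gauss}. If $q=r$ is an odd prime with Legendre symbol
$\chi$, completing the square gives
$G(a,b)=\chi(a)G(1,0)e_r(-\overline{4a}\,b^2)$. Hence
\[
|K(r,\ell)|\leq r^{-d/2}
\Bigl|\sum_{a\in\Z_r^\times}\chi(a)^d\,e_r\bigl(-na-\bar4\,|\ell|^2\,\bar a\bigr)\Bigr|,
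\]
and \eqref{e:Weil} follows from Theorem~\ref{t:Weil}.
\end{proof}

\section{Proof}\label{s:proof}

Put $\theta=2/p'$ and $\gamma=\frac{d\theta}2-1$. The hypothesis on $p$ says
that $\frac4{d+1}<\theta\leq1$. Since $d\geq4$, it gives
\begin{equation}\label{e:exponents}
\gamma+\tfrac\theta2>1,\qquad\gamma>\tfrac{d-1}{d+1}>\tfrac12.
\end{equation}
We show that for every $n=\lambda^2\in\N$,
\begin{equation}\label{e:goal}
\|\one_{\Sph}\|_{p\to p'}\lesssim\lambda^{d\theta-2}
\prod_{r\mid n}\bigl(1+C_d\,r^{-\gamma}\bigr),
\end{equation}
where $r$ runs over primes. This implies \eqref{e:main}: divide by $|\Sph|$, use
\eqref{e:count}, and note that $d(\theta-1)=d(1-\frac2p)$ and that the product
is at most $(1+C_d)^{\omega(n)}$.

For bounded $\lambda$, \eqref{e:goal} follows from
$\|\one_{\Sph}\|_{p\to p'}\leq|\Sph|$. So we may assume that
$|W(\lambda)|\leq\frac14$. By \eqref{e:RT} and Lemma~\ref{l:endpoints}, and
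because $W(s)(1+s)^d$ is bounded,
\[
|W(\lambda q|z|)|\,\|k_{q,\beta}\|_{p\to p'}\lesssim b(q)\,|z|^{-d\theta/2},
\qquad b(q):=q^{1-\theta}\kappa(q)^\theta.
\]
The variables $q$ and $\beta$ have separated. The triangle inequality in
\eqref{e:decomposition} gives
\[
\|\one_{\Sph}\|_{p\to p'}\lesssim
\Bigl(\int_\R|\lambda^{-2}-i\beta|^{-1-\gamma}\,d\beta\Bigr)\sum_{q=1}^\infty b(q).
\]
As $\gamma>0$, the integral is a constant multiple of
$\lambda^{2\gamma}=\lambda^{d\theta-2}$.

The sum is an Euler product. By Lemma~\ref{l:kappa}, the function $b$ is
multiplicative, $b(q)\leq2^{d/2}q^{-\gamma}$ for all $q$, and
$b(r)\leq2r^{-\gamma-\theta/2}$ for primes $r\nmid2n$. Therefore
\[
\sum_{j=0}^\infty b(r^j)\leq
\begin{cases}
1+C_d\,r^{-\gamma},& r\mid2n,\\[2pt]
1+2r^{-\gamma-\theta/2}+C_d\,r^{-2\gamma},& r\nmid2n.
\end{cases}
\]
By \eqref{e:exponents}, the product of the factors with $r\nmid2n$ is bounded
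independently of $n$. The factor at $r=2$ is bounded, and the remaining factors
appear in \eqref{e:goal}. This proves \eqref{e:goal}, and with it
\eqref{e:main}.\qed

\section{Complements to the Main Theorem}\label{s:complements}

For the necessary condition in Theorem~\ref{t:main} we test on a point mass, as
in \cite{Hu,HY}. Let $\lambda^2$ be prime, so that $\lambda\in\Lambda_d$ and
$\omega(\lambda^2)=1$. The case $p=2$ of \eqref{e:goal} gives
$|\Sph|=\|\one_{\Sph}\|_{2\to2}\lesssim\lambda^{d-2}$. So for any $1\leq p\leq2$,
\[
\|A_\lambda\|_{p\to p'}\geq\|A_\lambda\delta_0\|_{p'}=|\Sph|^{-1/p}
\gtrsim\lambda^{-(d-2)/p}.
\]
Letting $\lambda\to\infty$, we see that \eqref{e:main} forces
$-\frac{d-2}p\leq d(1-\frac2p)$, that is, $p\geq\frac{d+2}d$. This completes the
proof of Theorem~\ref{t:main}.

For Corollary~\ref{c:local}, consider the inequality
\[
|\langle A_\lambda f_1,f_2\rangle|\leq
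C\lambda^{d(1-\frac1{p_1}-\frac1{p_2})}\|f_1\|_{p_1}\|f_2\|_{p_2}.
\]
It holds at $(1/p_1,1/p_2)=(1,0)$ and $(0,1)$ because $A_\lambda$ is an average,
and at $(1/p,1/p)$ for $\frac{d+1}{d-1}<p\leq2$ by \eqref{e:main}. By
Riesz--Thorin it holds throughout the open triangle. Since
$|Q|\simeq\lambda^d$, this is the corollary.

Finally, \eqref{e:goal} makes the constant in \eqref{e:main} explicit. One can take
\[
C_{d,p}\prod_{r\mid\lambda^2}\bigl(1+C_d\,r^{1-d/p'}\bigr).
\]
For $p>\frac d{d-2}$ the exponent of $r$ is less than $-1$, so the constant is
uniform in $\lambda$, in agreement with \cite{Hu}. In the whole range of the
theorem the exponent is less than $-\frac35$. The product is then
$O_{d,\epsilon}(\sigma_{-1/2}(\lambda^2)^\epsilon)$ for every $\epsilon>0$,
where $\sigma_{-1/2}(n)=\sum_{j\mid n}j^{-1/2}$. The bound in \cite{KL} is a
fixed power of $\sigma_{-1/2}(\lambda^2)$.

\end{document}
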